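\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}

\begin{document}

\title{Gauge-Independent Effective Potential and the\\ Higgs-Mass Bound at Three Loops}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We derive a gauge-independent Higgs-mass bound for the full Standard Model at three-loop order, in the form of a lower bound on the running Higgs self-coupling. The bound given by the Vilkovisky-DeWitt potential is found to depend on the metric of the field space. A Legendre transformation in the Higgs mass parameter removes this dependence. We show that, when the self-coupling is counted as one loop, every order of the transformed potential is independent of the gauge and of the metric, and is given by finitely many integrals. The third order is then calculated. It yields the bound for a given instability scale, the bound for absolute stability, and the energy density at the extrema, one order beyond previous gauge-independent results.
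\end{abstract}

\section{Introduction}

It has been known since the work of Jackiw and Dolan \cite{jackiw} that the effective potential of a gauge theory changes with the gauge. The change is governed by the identity of Nielsen, Fukuda and Kugo \cite{niel},
\begin{equation}
\Big(\frac{\partial}{\partial\xi}+C(\phi,\xi)\frac{\partial}{\partial\phi}\Big)V(\phi,\xi)=0,
\label{NIELSEN}
\end{equation}
where $\xi$ is any parameter of the gauge-fixing function. The stationary values of $V$ are therefore physical, while the field value at which $V$ turns negative is not. Loinaz and Willey \cite{LW} observed that a Higgs-mass bound tied to this field value inherits its gauge dependence. The effect was later studied in the Standard Model (SM) in Ref.~\cite{DM}.

Three remedies were soon proposed, each at one loop in a simplified model. Boyanovsky, Loinaz and Willey \cite{BLW} used the Hamiltonian formalism. Duncan, Loinaz and Willey \cite{DLW} used the potential of the composite operator $\Phi^\dagger\Phi$, which had been applied earlier at finite temperature \cite{BFH}. Lin and Chyi \cite{LC} used the Vilkovisky-DeWitt (VD) effective action \cite{vil} and obtained a leading-logarithmic bound for a $U(1)\times U(1)$ model. They left the full SM and the higher orders open.

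Precision studies of the SM have since been carried out with the Landau-gauge potential \cite{NNLO,hiller}. Near the instability the self-coupling $\lambda$ is as small as a loop correction. Andreassen, Frost and Schwartz \cite{AFS} showed that one must count $\lambda\sim\kappa\equiv1/16\pi^2$ to obtain gauge independence order by order. They found the extremal energies and the absolute stability bound through order $\kappa^2$; see also Ref.~\cite{BKPV}. They noted that infinitely many loops contribute at order $\kappa^3$ even in the Landau gauge, and they had no gauge-invariant way of computing the scale at which the potential vanishes. Other invariant scales were defined through physical probes in Ref.~\cite{EGKR}. Martin has calculated the three-loop potential in the Landau gauge \cite{M13,M17}, but it is singular in the limit relevant here, where the Higgs and Goldstone masses are both small. To our knowledge, the gauge-independent analysis has not been taken beyond order $\kappa^2$.

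In this work we give a gauge-independent construction valid to every order, and we calculate the order $\kappa^3$. The main results are Eqs.~(\ref{STRUCT}), (\ref{U3}), (\ref{BOUND}) and (\ref{EXT}). The Legendre transformation we use is that of Refs.~\cite{BFH,DLW}. The separation of hard and soft momenta follows the treatment of the Goldstone-boson problem in Refs.~\cite{M14,EEK,M26}, and the Landau-gauge loop functions are taken from Refs.~\cite{FJJ,M13,M17}. We work in perturbation theory and in the $\overline{\rm MS}$ scheme. All gauge couplings are kept, and Yukawa couplings other than $y_t$ are neglected.

The paper is organized as follows. In Section 2 we obtain the VD potential of the SM for a two-parameter family of metrics. In Section 3 we pass to a metric-independent potential and derive its structure to all orders. In Section 4 we calculate it through three loops. Section 5 derives the Higgs-mass bound and compares it with the VD bound. We conclude in Section 6.

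\section{Vilkovisky-DeWitt Effective Potential of the Full Standard Model}

We take the scalar potential $m^2\Phi^\dagger\Phi+\lambda(\Phi^\dagger\Phi)^2$ and the background $\Phi=(0,\phi/\sqrt2)$, and write $V=\sum_N\kappa^NV_N$ with $V_0=m^2\phi^2/2+\lambda\phi^4/4$. The field-dependent squared masses are
\begin{equation}
t=\frac{y_t^2\phi^2}{2},\quad W=\frac{g^2\phi^2}{4},\quad Z=\frac{(g^2+g'^2)\phi^2}{4},\quad
H=m^2+3\lambda\phi^2,\quad G=m^2+\lambda\phi^2 .
\end{equation}
With $\mu$ the renormalization scale, let
\begin{equation}
L_x=\ln(x/\mu^2),\qquad J(x)=x(L_x-1),\qquad f(x)=\tfrac14x^2\big(L_x-\tfrac32\big).
\end{equation}
The heavy particles contribute to $V_1$ the amount
\begin{equation}
P_1=\tfrac32W^2\big(L_W-\tfrac56\big)+\tfrac34Z^2\big(L_Z-\tfrac56\big)-3t^2\big(L_t-\tfrac32\big).
\end{equation}
We shall need its derivatives,
\begin{equation}
\Delta_G\equiv\frac1\phi\frac{dP_1}{d\phi}=\frac{4P_1}{\phi^2}+\frac b4\phi^2,\qquad
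\Delta_H\equiv\frac{d^2P_1}{d\phi^2}=3\Delta_G+b\phi^2,
\label{DELTA}
\end{equation}
where
\begin{equation}
b=\tfrac34g^4+\tfrac38(g^2+g'^2)^2-6y_t^4
\end{equation}
is the one-loop coefficient of $\beta_\lambda$ at $\lambda=0$.

The VD construction requires a gauge-invariant metric on the space of fields. For the electroweak bosons, in Euclidean signature, consider
\begin{equation}
ds^2=\int d^4x\,\big(2\,\delta\Phi^\dagger\delta\Phi+a_W^{-1}\,\delta W^a_\mu\delta W^a_\mu+a_B^{-1}\,\delta B_\mu\delta B_\mu\big).
\end{equation}
Vilkovisky's prescription, which is used in Ref.~\cite{LC}, is $a_W=a_B=1$. Every positive $a_W$ and $a_B$ is compatible with the symmetries. For such a flat metric, the VD action is the ordinary effective action in the Landau-DeWitt gauge \cite{FT}, in which the fluctuations are orthogonal to the gauge orbit of the background. In terms of the Goldstone fields $\chi^a$, this means
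\begin{equation}
\partial_\mu W^a_\mu=\tfrac12a_Wg\phi\,\chi^a,\qquad \partial_\mu B_\mu=-\tfrac12a_Bg'\phi\,\chi^3 .
\label{LDW}
\end{equation}
The parameters of the metric thus act as gauge parameters. Parameters of this type run with $\mu$ \cite{MP}, so the choice $a_W=a_B=1$ refers to one particular scale.

We use Eq.~(\ref{LDW}) to eliminate the longitudinal vector fields. Each Goldstone field then has the inverse propagator $(k^2+u)^2/k^2+G$, and its ghost has $k^2+u$. Here $u=u_W=a_WW$ for the two charged fields, and $u=u_Z=(a_Wg^2+a_Bg'^2)\phi^2/4$ for the neutral one. Each Goldstone field and its ghost together contribute $\frac12\int_k\ln[1+Gk^2/(k^2+u)^2]$. Hence
\begin{equation}
V_1^{VD}=P_1+f(H)+\sum_{i=W,Z}n_i\big[f(m_{i+}^2)+f(m_{i-}^2)-2f(u_i)\big],
\label{VD1}
\end{equation}
with $n_W=2$, $n_Z=1$ and $m_{i\pm}^2=u_i+\frac12\big(G\pm\sqrt{G^2+4u_iG}\big)$. For $a_W=a_B=1$ the neutral-boson terms agree with Ref.~\cite{LC}. For $a_W,a_B\to0$ we recover the Landau gauge. When $H$ and $G$ are small,
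\begin{equation}
V_1^{VD}=P_1+\tfrac12c\,\phi^2G+\dots,\qquad c=\sum_{i=W,Z}n_i\frac{u_i}{\phi^2}\,(2L_{u_i}-1).
\label{CDEF}
\end{equation}
We shall see in Section 5 that $c$, and with it the metric, enters the VD bound at order $\kappa^2$. A bound of that accuracy or better needs one more step.

\section{Metric-Independent Effective Potential to All Orders}

Let us regard $m^2$ as a source for the gauge-invariant operator $\Phi^\dagger\Phi$. We start with $\lambda>0$ and $m^2<0$, and denote by $E(m^2)$ the value of $V$ at its symmetry-breaking stationary point. Following Refs.~\cite{BFH,DLW}, we define
\begin{equation}
\sigma=2\frac{\partial E}{\partial m^2}=2\langle\Phi^\dagger\Phi\rangle,\qquad
U(\sigma)=E-\tfrac12m^2\sigma=\mathop{\rm stat}_{\phi,\,m^2}\Big[V(\phi,m^2)-\tfrac12m^2\sigma\Big],
\label{UDEF}
\end{equation}
where ``stat'' denotes the stationary value. It follows that $U'(\sigma)=-m^2/2$. The energy density of the SM at fixed $\sigma$ is $U+m^2_{SM}\sigma/2$, and the second term is negligible far above the weak scale.

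The loop expansion of $E$ is the sum of connected vacuum graphs about the classical minimum. By Eq.~(\ref{NIELSEN}), each of its terms is gauge-independent. This includes the gauges (\ref{LDW}), so it is also independent of the metric. It includes the unitary gauge as well, because the Jacobian of the change to polar variables is unity in dimensional regularization. Consequently the coefficients in
\begin{equation}
U=\sum_N\kappa^N\,U^{(N)}(\sigma,\lambda)
\label{LOOP}
\end{equation}
depend neither on the gauge nor on the metric.

This series cannot be used directly for the mass bound. In that problem $\lambda=\kappa\ell$ with $\ell$ of order one, whereas $U^{(N)}$ contains negative powers of $\lambda$ for $N\ge4$. We must collect the terms of each order in $\kappa$ at fixed $\ell$ and fixed $\sigma/\mu^2$. From now on ``order'' refers to this counting, and powers of $\ln\kappa$ are understood in all estimates. Since Eq.~(\ref{LOOP}) is gauge-independent, we may collect the terms in any gauge. We choose the unitary gauge, where the only scalar field is the Higgs fluctuation $\rho$.

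We first remove $W$, $Z$ and the top quark by the large-mass expansion \cite{smirnov}. This expresses a Euclidean graph, to any power of its small masses, as a sum of graphs with light lines only. Their vertices are Taylor coefficients of the subgraphs that contain the heavy lines and are irreducible in the light ones. An $N$-loop vertex is $\kappa^N$ times a power series in $\lambda$ and $m^2/\phi^2$. As usual, the poles of these vertices are the counterterms of the low-energy theory, up to local field redefinitions that leave $E$ unchanged. The renormalized low-energy Lagrangian is
\begin{equation}
{\cal L}=\tfrac12{\cal Z}(\phi+\rho)\,(\partial\rho)^2+V_h(\phi+\rho)+{\cal L}_{QCD\times QED}+\dots,\qquad
V_h=V_0+\kappa P_1+O(\kappa^2),
\label{LOW}
\end{equation}
where $m^2/\phi^2$ is counted as $O(\kappa)$. The field $\rho$ is a singlet of $SU(3)\times U(1)_{em}$, and the remaining fermions have chiral symmetries. An operator that involves the massless fields therefore has dimension at least four before its factors of $\rho$ are counted.

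Next we estimate the graphs of this theory, using the power counting of Ref.~\cite{weinberg}. Suppose that $d^kV_h/d\phi^k=O(\eta\phi^{4-k})$ for all $k$, and that
\begin{equation}
M^2\equiv V_h''/{\cal Z}
\end{equation}
is of the size $\eta\phi^2$. Generically $\eta=\kappa$. We keep $M^2$ in the propagator of $\rho$, so that it is the only scale in the integrals. To each vertex we assign the power $\nu$ of $1/\phi$ in its coefficient, after replacing $\eta$ by $M^2/\phi^2$. By dimensional analysis, a vacuum graph with $j$ loops is at most of order
\begin{equation}
\kappa^jM^4\,(M/\phi)^{\sum\nu}.
\label{COUNT}
\end{equation}
The vertices are of four kinds:
\begin{itemize}
\item Vertices without $\rho$ have $\nu\ge0$, with equality only for those of QCD and QED.
\item Vertices with massless fields and $k$ legs of $\rho$ have $\nu\ge k$.
\item Self-interactions of $\rho$ with $k\ge3$ legs have $\nu\ge k-2$.
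\item Higher-derivative corrections to the propagator of $\rho$ have $\nu\ge2$ and carry a factor $\kappa$.
\end{itemize}
A graph without a $\rho$ line is scaleless and vanishes. In any other graph with vertices, the number of $\rho$ legs is even and positive. Every vertex with such legs has $\nu\ge1$, and $\nu=1$ occurs only with one or three legs. Thus $\sum\nu\ge2$, and every graph except the free determinant is $O(\kappa^2\eta^3)$. The potential of the low-energy theory is therefore
\begin{equation}
V_h+\kappa f(M^2)+O(\kappa^2\eta^3).
\label{VLOW}
\end{equation}
At a given order in $\kappa$, Eq.~(\ref{COUNT}) bounds both $j$ and $\sum\nu$. The vertices with $\nu=0$ have at least three legs, so their number is bounded by $j$ as well. Each order thus contains finitely many graphs.

We now perform the Legendre transformation, first with $V_h$ alone. The function to be made stationary is
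\begin{equation}
\tfrac12m^2(\phi^2-\sigma)+\tfrac14\lambda\phi^4+\hbox{loop corrections}.
\end{equation}
Its tree-level Hessian in the variables $(\phi^2,m^2)$ satisfies
\begin{equation}
\begin{pmatrix}\lambda/2&1/2\\1/2&0\end{pmatrix}^{-1}=\begin{pmatrix}0&2\\2&-2\lambda\end{pmatrix}.
\label{HESS}
\end{equation}
No factor $1/\lambda$ appears, in contrast to a minimization over $\phi$ alone. The stationary point is therefore a power series in $\kappa$ and $\lambda$, with
\begin{equation}
\phi^2=\sigma+O(\kappa),\qquad m^2=-\lambda\sigma-\kappa\Delta_G+O(\kappa^2).
\label{POINT}
\end{equation}
The stationary value, which we call $U_h$, is such a series too.

The other terms in Eq.~(\ref{VLOW}) have derivatives $O(\kappa\eta^2)$ with respect to $\phi^2$ and $O(\kappa\eta)$ with respect to $m^2$. The second derivative of $V_h$ with respect to $\phi^2$ is $O(\eta)$. These terms therefore move $\phi^2$ by $O(\kappa\eta)$ and $m^2$ by $O(\kappa\eta^2)$. The relative change in $M^2$ is $O(\kappa\eta)$, so the shift can be found by iteration, and it changes the stationary value by $O(\kappa^2\eta^3)$. We arrive at
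\begin{equation}
U=U_h+\kappa f(M^2)+O(\kappa^2\eta^3),
\label{STRUCT}
\end{equation}
where $U_h$ and $M^2$ are power series in $\kappa$ and $\lambda$. By Eqs.~(\ref{DELTA}) and (\ref{POINT}), $M^2=M_1^2+O(\kappa^2)$ with
\begin{equation}
M_1^2=2\lambda\sigma+\kappa(\Delta_H-\Delta_G)=\frac8\sigma\Big(\frac\lambda4\sigma^2+\kappa P_1\Big)+\frac32\kappa b\sigma .
\label{MASS}
\end{equation}
Whenever functions of $\phi$ appear in $U$, they are evaluated at $\phi^2=\sigma$.

It remains to show that the separate orders are gauge-independent. For $\eta=\kappa$, the construction above gives $U=\sum_n\kappa^nU_n(\ell)$, where $U_n$ is a polynomial in $\ell$, $1/h$ and $\ln(\kappa h)$, with $h=M_1^2/\kappa\sigma=2\ell+(\Delta_H-\Delta_G)/\sigma$. Such a function has a convergent expansion at large $\ell$, and it is determined by this expansion through analytic continuation. Expanding at large $\ell$ just takes the one-loop part of $M_1^2$ back out of the propagators. Hence a term
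\begin{equation}
\kappa^n\ell^k\ln^p(\kappa\ell)=\kappa^{n-k}\lambda^k\ln^p\lambda
\end{equation}
has the same coefficient as $\lambda^k\ln^p\lambda$ in the small-$\lambda$ expansion of $U^{(n-k)}$. That coefficient is gauge-independent.

We conclude that {\em every $U_n$ is independent of the gauge and of the field-space metric, and is given by finitely many integrals with at most $n$ loops.} If $M^2<0$, the logarithms are continued with $M^2\to M^2-i0$. The resulting imaginary part begins at order $\kappa^3$ and describes the decay of the homogeneous state \cite{WW}.

\section{Metric-Independent Effective Potential at Three Loops}

According to Eq.~(\ref{STRUCT}), $U$ through order $\kappa^3$ is $\kappa f(M_1^2)$ plus a polynomial of degree three in $\kappa$ and $\lambda$. The polynomial is fixed by the graphs with at most three loops. We evaluate these in the Landau gauge, where they are known.

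For small $H$ and $G$ the Landau-gauge potential has the form
\begin{align}
V_1&=P_1+f(H)+3f(G),\nonumber\\
V_2&=P_2+\tfrac12\Delta_HJ(H)+\tfrac32\Delta_GJ(G)+A_HH+A_GG+O(\kappa^2),\label{EXPAND}\\
V_3&=P_3+\tfrac14\Delta_H^2L_H+\tfrac34\Delta_G^2L_G+O(\kappa).\nonumber
\end{align}
The logarithms come from a single soft scalar line with one or two self-energy insertions \cite{M13,M14,EEK}. These equations define $P_2$, $P_3$, $A_H$ and $A_G$, none of which depends on $\lambda$ or $m^2$. In particular, $P_2$ is the two-loop potential of Ref.~\cite{FJJ} at $\lambda=m^2=0$. Likewise $P_3$ is the limit of the three-loop potential of Ref.~\cite{M17} after the two logarithms are subtracted.\footnote{The potential of Ref.~\cite{M17} also contains the logarithm of a photon-mass regulator. Its coefficient vanishes with $G$, so it does not enter $P_3$.}

We now calculate $A_H$ and $A_G$. The terms of $V_2$ that contribute to them are \cite{FJJ,M14}
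\begin{align}
\phi^2V_2\supset{}&3t\big[(4t-H)I(H,t,t)-G\,I(G,t,t)+2(t-G)I(G,0,t)\big]\nonumber\\
&+\frac Z2f_{SSV}(H,G,Z)+\frac{(2W-Z)^2}{2Z}f_{SSV}(G,G,Z)\nonumber\\
&+W\big[f_{SSV}(H,G,W)+f_{SSV}(G,G,W)\big]+2W^2f_{VVS}(W,W,H)+Z^2f_{VVS}(Z,Z,H)\nonumber\\
&+\frac{4W(Z-W)}{Z}\big[(Z-W)f_{VVS}(W,Z,G)+Wf_{VVS}(0,W,G)\big].
\label{V2}
\end{align}
The omitted terms are independent of $H$ and $G$, proportional to $J(H)$ or $J(G)$, or of higher order. Here $I$ is the renormalized two-loop vacuum integral. To first order, $f_{SSV}$ depends additively and symmetrically on its two scalar masses, so it suffices to know
\begin{align}
f_{SSV}(z,0,x)={}&-\frac1x\big[(x-z)^2I(z,0,x)-z^2I(z,0,0)+(x+z)J(x)J(z)\big]+2\Big(z-\frac x3\Big)J(x),\nonumber\\
f_{VVS}(x,y,z)={}&\frac1{4xy}\Big\{\big[2z(x+y)-x^2-10xy-y^2-z^2\big]I(z,x,y)-z^2I(z,0,0)\nonumber\\
&\quad+(x-z)^2I(z,0,x)+(y-z)^2I(z,0,y)+(z-x-y)J(x)J(y)\nonumber\\
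&\quad+\big[yJ(x)+xJ(y)\big]J(z)\Big\}+\tfrac12J(x)+\tfrac12J(y)+2J(z)-x-y-z .
\end{align}
For $x\ge y$ and small $z$, the integral obeys \cite{FJJ}
\begin{align}
I(z,x,y)&=I(0,x,y)-\frac{J(x)-J(y)}{x-y}J(z)+zK(x,y)+O(z^2\ln z),\nonumber\\
I(0,x,y)&=(x-y)\Big[{\rm Li}_2\Big(\frac yx\Big)-L_{x-y}\ln\frac xy+\frac12L_x^2-\frac{\pi^2}6\Big]
-\frac52(x+y)+2xL_x+2yL_y-xL_xL_y,\nonumber\\
K(x,y)&=\frac{2xJ(x)+2yJ(y)-2J(x)J(y)-(x+y)I(0,x,y)-(x+y)^2}{(x-y)^2}.
\end{align}
The function $K$ is symmetric, with the limits $K(x,x)=\frac12L_x^2+L_x+\frac32$ and $K(0,x)=\frac12L_x^2-\frac12+\frac{\pi^2}{6}$.

Setting aside the terms in $J(z)$, we find that the coefficient of $z$ is $x\,s(x)$ in $f_{SSV}(z,0,x)$ and $r(x,y)$ in $f_{VVS}(x,y,z)$, where
\begin{align}
s(x)&=-\tfrac32L_x^2+6L_x-\tfrac{13}2-\tfrac{\pi^2}2,\qquad
q(x)=\tfrac32L_x^2-4L_x+\tfrac92+\tfrac{\pi^2}{2},\nonumber\\
r(x,y)&=\frac{1}{4xy}\Big[2(x+y)I(0,x,y)-(x^2+10xy+y^2)K(x,y)\nonumber\\
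&\qquad\qquad+J(x)J(y)+x^2q(x)+y^2q(y)\Big]-1,\nonumber\\
r(x,x)&=-\tfrac32L_x^2-\tfrac32L_x-8+\tfrac{\pi^2}4,\qquad
r(0,x)=-\tfrac32L_x^2+\tfrac32L_x-\tfrac54-\tfrac{\pi^2}2 .
\end{align}
Substitution into Eq.~(\ref{V2}) gives
\begin{align}
\phi^2A_H={}&t^2\big(9L_t^2+33\big)-\tfrac32W^2\big(3L_W^2-2L_W+15\big)-\tfrac34Z^2\big(3L_Z^2-2L_Z+15\big),
\label{AH}\\
\phi^2A_G={}&t^2\big(9L_t^2-24L_t+27+2\pi^2\big)+3W^2s(W)+\big[\tfrac12Z^2+(2W-Z)^2\big]s(Z)\nonumber\\
&+\frac{4W(Z-W)}{Z}\big[(Z-W)\,r(W,Z)+W\,r(0,W)\big].
\label{AG}
\end{align}
The top-quark terms agree with Eq.~(4.35) of Ref.~\cite{M13}.

Since $f'(x)=J(x)/2$ and $f''(x)=L_x/2$, the terms displayed in Eq.~(\ref{EXPAND}) are reproduced through three loops by
\begin{equation}
V=V_0+\kappa P_1+\kappa^2P_2+\kappa^3P_3+\Big\{\kappa^2(A_HH+A_GG)+\kappa f(H+\kappa\Delta_H)+3\kappa f(G+\kappa\Delta_G)\Big\}.
\end{equation}
The last term is the usual Goldstone resummation \cite{M14,EEK}. We insert this expression into Eq.~(\ref{UDEF}). Without the braces, $V$ is linear in $m^2$, and the stationary point has $\phi^2=\sigma$ exactly, with $m^2$ given by Eq.~(\ref{POINT}). The braces are of order $\kappa^3$ and may be evaluated at that point, where to leading order
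\begin{equation}
G=-\kappa\Delta_G,\qquad H=2\lambda\sigma-\kappa\Delta_G .
\end{equation}
The resummed Goldstone term vanishes there, and $H+\kappa\Delta_H=M_1^2$. We obtain
\begin{align}
U={}&\frac\lambda4\sigma^2+\kappa P_1+\kappa^2\big(P_2+2\lambda\sigma A_H\big)\nonumber\\
&+\kappa^3\big[P_3-\Delta_G(A_H+A_G)\big]+\kappa f(M_1^2)+O(\kappa^4).
\label{U3}
\end{align}
This has the form (\ref{STRUCT}) and is correct through three loops. It therefore includes every contribution of order $\kappa^3$, from any number of loops.

For $g=g'=0$ the remaining coefficients are short enough to display. With $L=L_t$, Eqs.~(4.35) and (4.36) of Ref.~\cite{M13} give
\begin{align}
P_2&=t^2\Big[g_3^2\big(24L^2-64L+72\big)-y_t^2\big(\tfrac92L^2-24L+\tfrac{69}2+\tfrac{\pi^2}2\big)\Big],\nonumber\\
P_3&=t^2\big[g_3^4C_1+g_3^2y_t^2C_2+y_t^4C_3\big],
\label{P23}
\end{align}
where
\begin{align}
C_1={}&-184L^3+868L^2+\big(32\zeta_3-\tfrac{5642}3\big)L+\tfrac{16633}9+32\zeta_3+\tfrac{176}{135}\pi^4+\tfrac{64}9X,\nonumber\\
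C_2={}&60L^3-360L^2+(814+12\pi^2+240\zeta_3)L-\tfrac{2393}3-\tfrac{58}3\pi^2-216\zeta_3+\tfrac{124}{15}\pi^4+\tfrac{128}3X,\nonumber\\
C_3={}&-\tfrac{333}4L^3+189L^2-\big(\tfrac{6945}8+\tfrac{39}4\pi^2+36\zeta_3\big)L+\tfrac{15767}{16}+\tfrac{25}2\pi^2+C_0,\nonumber\\
C_0={}&-\tfrac{873}2\zeta_3-\tfrac{22}{15}\pi^4-8X,\qquad X=\ln^22\,(\pi^2-\ln^22)-24\,{\rm Li}_4(\tfrac12).
\end{align}

It is instructive to test Eq.~(\ref{U3}) in another gauge. The coefficient of $\kappa^2\lambda$ must be gauge-independent, and so must $A_H$. We recompute its $Z$-boson part in the unitary gauge, with $d=4-2\epsilon$. The one-loop tadpole integral is
\begin{equation}
T=-\frac Z\epsilon\,e^{-\epsilon L_Z}\Big[1+\epsilon+\Big(1+\frac{\pi^2}{12}\Big)\epsilon^2+\dots\Big].
\end{equation}
The only two-loop graph to consider is the $ZZ\rho$ sunset. Reducing its numerator, and dropping the integrals that are scaleless when expanded in $H$, we obtain
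\begin{equation}
-\frac{Z^2}{\phi^2}\Big\{\Big[d-2+\frac{(2Z-H)^2}{4Z^2}\Big]I_d+\frac{2Z-H}{4Z^2}T^2\Big\},\qquad
I_d=-\frac{(d-2)T^2}{2(d-3)Z}+\frac{(d-2)T^2H}{4(5-d)Z^2}+\dots
\end{equation}
In units of $Z^2/\phi^2$, the coefficient of $H$ has the finite part $-\frac92L_Z^2-\frac{47}4-\frac38\pi^2$. The determinant of $\rho$ has the pole $-\kappa(H+\kappa\Delta)^2/4\epsilon$, where $\Delta=(d-1)^2ZT/\phi^2$ is the $d$-dimensional self-energy. Its cross term adds $-\Delta/2\epsilon$ to the coefficient of $H$, with the finite part $\frac94L_Z^2+\frac32L_Z+\frac12+\frac38\pi^2$. The counterterms add only poles. The sum is $-\frac34(3L_Z^2-2L_Z+15)$, in agreement with Eq.~(\ref{AH}).

The renormalization group provides two more tests. Let $\gamma_m=d\ln m^2/d\ln\mu$, and let $\gamma$ be the Landau-gauge anomalous dimension of $\phi$. Equations (\ref{AH}) and (\ref{AG}) give
\begin{equation}
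\mu\frac{\partial}{\partial\mu}(A_H+A_G)-\Delta_H-3\Delta_G=-\frac{\phi^2}2\Big(\frac{63}8g^4+\frac34g^2g'^2+\frac{21}8g'^4\Big).
\end{equation}
The scale independence of $V$ requires the bracket to be the two-loop coefficient of $\gamma_m-2\gamma$ at $\lambda=0$, and it is \cite{FJJ,NNLO}.

For the second test, recall that the vacuum-energy parameter runs at the rate $b_\Omega m^4$, with $b_\Omega=2\kappa+O(\kappa^2)$. Since $m^2=-2U'$, the renormalization group equation for $E$ becomes
\begin{equation}
\Big(\mu\frac\partial{\partial\mu}+\beta_{\hat g}\frac\partial{\partial\hat g}-\gamma_m\sigma\frac\partial{\partial\sigma}\Big)U+4b_\Omega U'^2=0,
\label{RGE}
\end{equation}
where $\hat g$ runs over the dimensionless couplings. Without gauge couplings, the terms we need are \cite{CZ,M13}
\begin{align}
\beta_\lambda&=\kappa(24\lambda^2+12\lambda y_t^2-6y_t^4)+\kappa^2(30y_t^6-3\lambda y_t^4)-\kappa^3\big(\tfrac{1599}4+72\zeta_3\big)y_t^8,\nonumber\\
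\beta_{y_t}&=\tfrac92\kappa y_t^3-12\kappa^2y_t^5,\qquad
\gamma_m=\kappa(6y_t^2+12\lambda)-\tfrac{27}2\kappa^2y_t^4 .
\end{align}
The terms of Eq.~(\ref{U3}) then contribute as follows to the coefficient of $\kappa^3y_t^8\sigma^2$ in Eq.~(\ref{RGE}):
\begin{equation}
\renewcommand{\arraystretch}{1.3}
\begin{array}{ll}
\lambda\sigma^2/4: & -\frac{1599}{16}-18\zeta_3,\\
P_1: & \frac{63}4L-\frac{63}4,\\
P_2: & -\frac{135}8L^2+\frac{333}4L-\frac{891}8-\frac{15}8\pi^2,\\
2\lambda\sigma A_H: & -27L^2-99,\\
P_3-\Delta_G(A_H+A_G):\quad & \frac{351}8L^2-63L+\frac{4929}{16}+\frac{15}8\pi^2+18\zeta_3,\\
f(M_1^2)\ \hbox{and}\ 4b_\Omega U'^2: & -36L+18 .
\end{array}
\end{equation}
They add up to zero, as they should.

\section{The Higgs Mass Bound}

We call the vacuum stable up to the scale $\Lambda$ if ${\rm Re}\,U\ge0$ at $\sigma=\mu^2$ for all $\mu$ up to $\Lambda$. Like a running mass, $\Lambda$ is a gauge-independent quantity of the $\overline{\rm MS}$ scheme. The choice $\sigma=\mu^2$ puts all large logarithms into the running couplings.

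At leading order, $U$ vanishes for $\lambda=-4\kappa P_1/\mu^4$, and Eq.~(\ref{MASS}) then gives $M_1^2=\frac32\kappa b\mu^2$. The remaining dependence on $\lambda$ in Eq.~(\ref{U3}) is confined to terms of order $\kappa^3$, where these leading values suffice. The stability condition is therefore $\lambda(\mu)\ge\lambda_c(\mu)$ for $\mu\le\Lambda$, with
\begin{equation}
\boxed{\begin{aligned}
\lambda_c={}&-\frac4{\mu^4}\Big\{\kappa P_1+\kappa^2P_2+\kappa^3\Big[P_3-\Delta_G(A_H+A_G)-\frac{8P_1A_H}{\mu^2}\Big]\Big\}_{\phi=\mu}\\
&-\frac94\kappa^3b^2\Big[\ln\frac{3\kappa|b|}2-\frac32\Big]+O(\kappa^4).
\end{aligned}}
\label{BOUND}
\end{equation}
The right-hand side depends only on $g$, $g'$, $g_3$ and $y_t$ at the scale $\mu$. For $g=g'=0$, and with $L=\ln(y_t^2/2)$, its third-order term is
\begin{align}
\lambda_c\big|_{\kappa^3}=-\kappa^3y_t^4\Big\{&g_3^4C_1+g_3^2y_t^2C_2+y_t^4\Big[\tfrac{99}4L^3-18L^2-\big(\tfrac{3345}8+\tfrac{15}4\pi^2+36\zeta_3\big)L\nonumber\\
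&+\tfrac{8135}{16}+\tfrac{13}2\pi^2+C_0+81\Big(\ln(9\kappa y_t^4)-\tfrac32\Big)\Big]\Big\}.
\end{align}
To obtain the lower bound on the Higgs mass, one runs the critical coupling down to the weak scale and converts it to a pole mass. The $\overline{\rm MS}$ $\beta$ functions and the matching relations are gauge-independent \cite{NNLO,BKPV}, so the mass bound is gauge-independent too.

Let us compare this with the VD bound. From Eq.~(\ref{HESS}), the two-loop coefficient in Eq.~(\ref{LOOP}) is
\begin{equation}
U^{(2)}=V_2-2\frac{\partial V_1}{\partial\phi^2}\frac{\partial V_1}{\partial m^2}+\lambda\Big(\frac{\partial V_1}{\partial m^2}\Big)^2
\qquad\hbox{at}\quad\phi^2=\sigma,\quad m^2=-\lambda\sigma .
\end{equation}
We let $\lambda\to0$. In the Landau gauge the result is $P_2$. In the gauge (\ref{LDW}), Eq.~(\ref{CDEF}) gives $\partial V_1/\partial\phi^2\to\Delta_G/2$ and $\partial V_1/\partial m^2\to c\phi^2/2$. Equating the two results, we find the two-loop VD potential of the SM without evaluating a new graph:
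\begin{equation}
V_2^{VD}\big|_{\lambda=m^2=0}=P_2+\tfrac12c\,\phi^2\Delta_G .
\end{equation}
Through order $\kappa^2$, the VD potential at $m^2=0$ thus exceeds $U(\phi^2)$ by $\frac12\kappa c\phi^2(\lambda\phi^2+\kappa\Delta_G)$. At the zero of the potential the last factor equals $\kappa b\phi^2/4$. Requiring $V^{VD}=0$ at $\phi=\mu$ gives
\begin{equation}
\lambda_c^{VD}=\lambda_c-\tfrac12\kappa^2\,b\,c+O(\kappa^3).
\end{equation}
The VD bound therefore depends on the metric through $c$, which is unbounded as $a_W$ and $a_B$ vary. In the Landau gauge $c=0$. The familiar two-loop criterion in that gauge, with the field normalized at the instability scale, thus coincides with the invariant one. At three loops this is no longer so, because the source $m^2=-\kappa b\sigma/4$ enters Eq.~(\ref{U3}).

We turn to absolute stability. Let $w(\mu)$ be the value of $U$ at $\sigma=\mu^2$, evaluated with running couplings. By Eq.~(\ref{RGE}),
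\begin{equation}
\mu\frac{dw}{d\mu}=U'\big[(2+\gamma_m)\sigma-4b_\Omega U'\big],
\end{equation}
and the bracket does not vanish in perturbation theory. A double zero of $w$ is therefore equivalent to $U=U'=0$, that is, to $m^2=0$ and $E=0$. This is a second vacuum, degenerate with the electroweak one. Hence the critical Higgs mass is the one for which $\lambda(\mu)$ is tangent to $\lambda_c(\mu)$. Since the source vanishes, this mass does not depend on the renormalization scheme of $\Phi^\dagger\Phi$.

At the point of tangency $d\lambda/d\ln\mu=O(\kappa^2)$, so $b=O(\kappa)$ and $M_1^2$ loses its leading term. This does not spoil the expansion. The whole function $\lambda\phi^4/4+\kappa P_1$ is $O(\kappa^2)$ there, since its value at $\phi=\mu$ and the coefficient $\kappa b/8$ of its logarithm are both of that order. Section 3 then applies with $\eta=\kappa^2$. The remainder in Eq.~(\ref{STRUCT}) is $O(\kappa^8)$, and $\kappa f(M^2)$ is $O(\kappa^5)$. The condition for absolute stability is thus free of $\ln\kappa$ through four loops, and at three loops it is given by the first line of Eq.~(\ref{BOUND}).

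Finally we give the energy density at an extremum away from this critical case, such as the top of the barrier. As in Ref.~\cite{AFS}, we choose the scale $\mu$ at which $\lambda\mu^2+\kappa\Delta_G=0$ for $\phi=\mu$. The leading potential is then stationary at $\sigma=\mu^2$, with $M_1^2=\kappa b\mu^2$ and $U''=\kappa b/4$. The term $\kappa^2P_2$ moves the extremum by $\delta\sigma=-4\kappa P_2'/b$, where $P_2'=dP_2/d\phi^2$. Equation (\ref{U3}) gives
\begin{align}
V_{ext}={}&-\frac{\kappa b}{16}\mu^4+\kappa^2P_2\nonumber\\
&+\kappa^3\Big\{P_3-\Delta_G(3A_H+A_G)-\frac{2P_2'^2}{b}+\frac{b^2\mu^4}4\Big[\ln(\kappa b-i0)-\frac32\Big]\Big\}+O(\kappa^4).
\label{EXT}
\end{align}
Because $U'=0$ means $m^2=0$, this is also the extremal value of the ordinary potential in any gauge, and of the VD potential for any metric. The first line is the result of Ref.~\cite{AFS}. The second line is the next order, for which that paper noted that infinitely many loops are needed.

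\section{Conclusion}

We have extended the Vilkovisky-DeWitt analysis of the Higgs-mass bound to the full Standard Model and to two loops, where the bound is found to depend on the field-space metric. The potential of the operator $\Phi^\dagger\Phi$ is free of this ambiguity. In the regime $\lambda\sim1/16\pi^2$, each order of its expansion is gauge-independent and requires finitely many integrals. We have calculated it through third order and derived from it the critical self-coupling, the condition for absolute stability and the energy density at the extrema.

Our results are analytic. The coefficients $P_2$ and $P_3$ are limits of published functions, which we have displayed only for $g=g'=0$; all other ingredients are given in closed form with the full electroweak couplings. We have not integrated the renormalization group equations and so quote no new value in GeV. A value of the accuracy of Eq.~(\ref{BOUND}) also requires four-loop running and three-loop matching at the weak scale.

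\begin{thebibliography}{99}

\bibitem{jackiw}
R. Jackiw, Phys. Rev. D {\bf 9}, 1686 (1974); L. Dolan and R. Jackiw, Phys. Rev. D {\bf 9}, 2904 (1974).

\bibitem{niel}
N. K. Nielsen, Nucl. Phys. B {\bf 101}, 173 (1975); R. Fukuda and T. Kugo, Phys. Rev. D {\bf 13}, 3469 (1976).

\bibitem{LW}
W. Loinaz and R. S. Willey, Phys. Rev. D {\bf 56}, 7416 (1997).

\bibitem{DM}
L. Di Luzio and L. Mihaila, JHEP {\bf 06}, 079 (2014), arXiv:1404.7450.

\bibitem{BLW}
D. Boyanovsky, W. Loinaz and R. S. Willey, Phys. Rev. D {\bf 57}, 100 (1998).

\bibitem{DLW}
A. Duncan, W. Loinaz and R. S. Willey, ``Gauge Invariant Effective Potentials and Higgs Mass Bounds'', hep-ph/9704425.

\bibitem{BFH}
W. Buchm\"uller, Z. Fodor and A. Hebecker, Phys. Lett. B {\bf 331}, 131 (1994).

\bibitem{LC}
G.-L. Lin and T.-K. Chyi, ``Vilkovisky-DeWitt Effective Potential and the Higgs-Mass Bound'', hep-ph/9811319; ``Gauge Independent Effective Potential and the Higgs Mass Bound'', hep-ph/9811213.

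\bibitem{vil}
G. A. Vilkovisky, Nucl. Phys. B {\bf 234}, 125 (1984); B. S. DeWitt, in {\em Quantum Field Theory and Quantum Statistics}, eds. I. A. Batalin, C. J. Isham and G. A. Vilkovisky (Hilger, Bristol, 1987). For a recent discussion see ``Comments on the gauge dependence of the effective potential and the utility of the Vilkovisky-DeWitt formalism'', arXiv:2511.09795.

\bibitem{NNLO}
G. Degrassi {\em et al.}, JHEP {\bf 08}, 098 (2012), arXiv:1205.6497; D. Buttazzo {\em et al.}, JHEP {\bf 12}, 089 (2013), arXiv:1307.3536.

\bibitem{hiller}
G. Hiller, T. H\"ohne, D. F. Litim and T. Steudtner, ``Vacuum stability in the Standard Model and beyond'', arXiv:2401.08811.

\bibitem{AFS}
A. Andreassen, W. Frost and M. D. Schwartz, Phys. Rev. Lett. {\bf 113}, 241801 (2014), arXiv:1408.0292; see also Phys. Rev. D {\bf 91}, 016009 (2015), arXiv:1408.0287.

\bibitem{BKPV}
A. V. Bednyakov, B. A. Kniehl, A. F. Pikelner and O. L. Veretin, Phys. Rev. Lett. {\bf 115}, 201802 (2015).

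\bibitem{EGKR}
J. R. Espinosa, M. Garny, T. Konstandin and A. Riotto, ``Gauge-Independent Scales Related to the Standard Model Vacuum Instability'', arXiv:1608.06765.

\bibitem{M13}
S. P. Martin, ``Three-loop Standard Model effective potential at leading order in strong and top Yukawa couplings'', arXiv:1310.7553.

\bibitem{M17}
S. P. Martin, ``Effective potential at three loops'', arXiv:1709.02397.

\bibitem{M14}
S. P. Martin, ``Taming the Goldstone contributions to the effective potential'', arXiv:1406.2355.

\bibitem{EEK}
J. Elias-Mir\'o, J. R. Espinosa and T. Konstandin, arXiv:1406.2652; J. R. Espinosa and T. Konstandin, arXiv:1712.08068; A. Ekstedt and J. L\"ofgren, arXiv:1810.01416.

\bibitem{M26}
S. P. Martin, ``Bare effective potential and Goldstone boson anti-resummation'', arXiv:2608.04182.

\bibitem{FJJ}
C. Ford, I. Jack and D. R. T. Jones, Nucl. Phys. B {\bf 387}, 373 (1992), erratum {\bf 504}, 551 (1997). We use the loop functions of S. P. Martin, Phys. Rev. D {\bf 65}, 116003 (2002), hep-ph/0111209.

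\bibitem{FT}
E. S. Fradkin and A. A. Tseytlin, Nucl. Phys. B {\bf 234}, 509 (1984); A. Rebhan, Nucl. Phys. B {\bf 288}, 832 (1987).

\bibitem{MP}
S. P. Martin and H. H. Patel, ``Two-loop effective potential for generalized gauge fixing'', arXiv:1808.07615. The corresponding parameters are called $\tilde\xi$ there.

\bibitem{smirnov}
V. A. Smirnov, Commun. Math. Phys. {\bf 134}, 109 (1990); {\em Applied Asymptotic Expansions in Momenta and Masses} (Springer, Berlin, 2002).

\bibitem{weinberg}
S. Weinberg, Physica A {\bf 96}, 327 (1979).

\bibitem{WW}
E. J. Weinberg and A. Wu, Phys. Rev. D {\bf 36}, 2474 (1987).

\bibitem{CZ}
K. G. Chetyrkin and M. F. Zoller, JHEP {\bf 06}, 033 (2012), arXiv:1205.2892.

\end{thebibliography}
\end{document}
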